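\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{exam}[thm]{Example}

\title[An $h$-principle for complex product structures]
{An $h$-principle for continuous\\ complex product structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
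\maketitle

\noindent\textbf{Abstract.} Two theorems of Nash--Kuiper type are proved for
complex product structures. On a compact complex manifold, every almost product
structure anticommuting with the complex structure is homotopic to a continuous
one whose entire twistor space is integrable. Moreover, two complementary
foliations that are exchanged by the complex structure up to homotopy are exactly
exchanged after a $C^1$ diffeomorphism. The first theorem applies to K3, Enriques
and Inoue surfaces, and to all compact Lie groups of even dimension.

\smallbreak\noindent\textbf{MSC.} 53C15; 32Q60, 53C28, 57R30

\section{Introduction}

An almost complex product structure on a manifold $M$ is a pair $\{J,E\}$ of
endomorphisms of $TM$ such that
\[ J^2=-\Id,\qquad E^2=\Id,\qquad JE=-EJ. \]
It is a \textit{complex product structure}, or para-hypercomplex structure, when
$J$ and $E$ are integrable. Then $M$ is a complex manifold with two complementary
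foliations that are exchanged by $J$. The span of $J,E,JE$ contains a family of
complex structures $J_t$, parametrized by the unit disc $\DD$, and these fit
together to make $M\times\DD$ a complex manifold, the twistor space.

Andrada and Salamon \cite{AS} developed the theory on Lie algebras, and Andrada
\cite{A} extended it to manifolds. Ivanov and Tsanov \cite{IT} found examples on
simple Lie groups. It is not known which compact complex manifolds carry such a
structure. The obvious necessary condition is that $TM$ be the complexification
of a real vector bundle. The closest earlier work is that of Davidov,
Grantcharov, Mushkarov and Yotov \cite{DGMY}, who listed the possible complex
surfaces and found infinite-dimensional families of structures on many of them.
Their list leaves K3 surfaces, Enriques surfaces and Inoue surfaces of type $S^0$
undecided.

We show here that the necessary condition is sufficient if $E$ is only required
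to be continuous. Integrability must then be expressed by the existence of
coordinates. One can ask for holomorphic coordinates on the twistor space, or for
$C^1$ coordinates adapted to $E$. Both notions are defined in \S2, where we check
that each is the usual one when $E$ is smooth.

Our main result is Theorem \ref{main}. It states that if $(M,J)$ is a compact
complex manifold, then every $E$ as above is homotopic to a continuous one whose
twistor space is integrable. More precisely, there are homeomorphisms $\Phi_t$ of
$M$, holomorphic in $t\in\DD$, with
\[ \bar\partial\Phi_t=\partial\Phi_t\circ tE. \]
Thus all the $J_t$ become integrable at once. There is no restriction on the
dimension, the fundamental group or the homotopy class.

The method is convex integration, which originates with Nash \cite{N} and Kuiper
\cite{Ku} and was developed by Gromov \cite{G}. In \S3 we put it in the language
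of successive rank-one splittings, as in \cite{MS}; see \cite{AFS} for its use
with the Beltrami equation in the plane. Our problem has one equation for each
$t$, so the error to be corrected at a point is a matrix of holomorphic
functions. In \S4 we diagonalize this matrix by rank-one splittings, and remove
the diagonal errors along a Loewner flow. The idea of building Herglotz functions
by lamination comes from the theory of composites \cite{Mi}. Here it has to be
done while $E$ moves uniformly little, and Lemma \ref{scalar} achieves this.

The second notion of integrability is the subject of \S5. Theorem \ref{foliated}
states that a product structure which anticommutes with $J$ up to homotopy does
so exactly after a $C^1$ diffeomorphism, uniformly close to the identity.

Examples are given in \S6. The first theorem covers the three classes of surfaces
mentioned above. The second covers the Inoue surfaces $S^0$ and simply connected
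manifolds such as $S^3\times S^3$. We should be clear about the limits of these
results. They do not decide whether \emph{smooth} structures exist on these
manifolds, and we do not claim that a single $E$ is integrable in both senses.

\section{Preliminaries and basic results}

Throughout, $(M,J)$ is a compact connected complex manifold of complex dimension
$n$. We fix a Hermitian metric and a connection $\nabla$ with $\nabla J=0$.
Complex numbers act on $TM$ through $J$, and on $\End_\RR(TM)$ by composition on
the left.

A \emph{conjugation} is a continuous field $E$ of endomorphisms with $E^2=\Id$ and
$JE=-EJ$. Its eigenbundles satisfy $T_-=JT_+$, so conjugations exist if and only
if $TM\cong V\otimes\CC$ for a real bundle $V$. Put $F=JE$ and, for $t\in\DD$,
\[ J_t=(\Id+tE)^{-1}J(\Id+tE)
      =\frac{(1+|t|^2)J-2(\im t)E+2(\re t)F}{1-|t|^2}. \]
Up to sign, these are all the almost complex structures among the constant
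combinations of $J,E,F$. The \emph{twistor space} is $M\times\DD$ with the almost
complex structure $\JJ=J_t\oplus i$.

\begin{defi}
A conjugation $E$ is \emph{twistorial} if there is a homeomorphism $\Psi$ of
$M\times\DD$ onto a complex manifold such that $\Psi$ and $\Psi^{-1}$ belong to
$W^{1,p}_{\rm loc}$ for every $p<\infty$, and $d\Psi\circ\JJ=i\,d\Psi$ almost
everywhere. It is \emph{foliated} if every point of $M$ has $C^1$ coordinates in
which $E$ is constant.
\end{defi}

The Sobolev regularity here is that of solutions of the classical Beltrami
equation with a continuous coefficient. For integrability of non-smooth almost
complex structures in general, see \cite{HT}.

\begin{prop}
For a smooth conjugation $E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\{J,E\}$ is a complex product structure,
\item[(ii)] $E$ is twistorial,
\item[(iii)] $E$ is foliated.
\end{enumerate}
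\end{prop}

\begin{proof}
The $C^1$ integral manifolds of a smooth distribution are smooth, so (i) and (iii)
are equivalent by the Frobenius theorem. The $(0,1)$-vectors of $\JJ$ are spanned
by $\partial/\partial\bar t$ and
\[ D_t=\{Z-t\cdot EZ: Z\in T^{0,1}M\}\subset TM\otimes_\RR\CC, \]
where the dot is scalar multiplication in the complexification. If (i) holds,
there is a torsion-free connection for which $J$ and $E$ are parallel
\cite[Theorem 3.1]{A}. Each $D_t$ is then parallel, hence involutive, and it
depends holomorphically on $t$. The Newlander--Nirenberg theorem gives (ii).
If (ii) holds, then $\Psi$ and $\Psi^{-1}$ are smooth by elliptic regularity, so
each $D_t$ is involutive. Letting $t\to\mp1$ shows that $T_\pm$ is involutive.
\end{proof}

Maps close to the identity will be described by vector fields, through the
following standard device.

\begin{lem}
There is a smooth map $\exp$ from a neighbourhood of the zero section of $TM$ to
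$M$, biholomorphic onto its image on each fibre, with $\exp_x0=x$ and
$(d\exp_x)_0=\Id$. For a small $C^1$ vector field $W$, the map
$\Phi_W(x)=\exp_xW(x)$ satisfies
\begin{equation}\label{AW}
d\Phi_W=(d\exp_x)_{W(x)}\circ A(W),\qquad A(W)=\nabla W+R(W).
\end{equation}
Here $R(w)\in\End_\RR(T_xM)$ is smooth in $(x,w)$, holomorphic in $w\in T_xM$,
and $R(0)=\Id$.
\end{lem}

\begin{proof}
Take holomorphic charts $z_i$ and a subordinate partition of unity $\phi_i$. The
map $y\mapsto\sum\phi_i(x)(dz_i)_x^{-1}(z_i(y)-z_i(x))$ is holomorphic near $x$,
with derivative $\Id$ at $x$. Let $\exp_x$ be its inverse. If $w_s$ is the parallel
transport of $w$ along a curve $x_s$ with initial velocity $X$, then (\ref{AW})
holds with
\[ R(w)X=(d\exp_x)_w^{-1}\,\partial_s|_{s=0}\exp_{x_s}w_s. \]
This is holomorphic in $w$ because parallel transport is complex linear.
\end{proof}

If $A(W)$ is everywhere invertible, $\Phi_W$ is a covering map homotopic to the
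identity, and therefore a diffeomorphism.

Suppose that the complex linear part $L$ of $A\in\End_\RR(T_xM)$ is invertible.
Then $A=L(\Id+\beta)$, where $\beta=\beta(A)$ is antilinear and depends
holomorphically on $A$. We write $\beta_W=\beta(A(W))$; this is the Beltrami
coefficient of $\Phi_W$. When $\Id+\beta_W$ is invertible,
\begin{equation}\label{pull}
\Phi_W^*J=(\Id+\beta_W)^{-1}J(\Id+\beta_W).
\end{equation}

\begin{defi}
A \emph{motion of radius $\rho$} is a polynomial $W=\sum_{j\ge1}t^jW^{(j)}$, whose
coefficients are smooth vector fields, with values in the domain of $\exp$ for
$|t|\le\rho$. Its norms are taken over $|t|\le\rho$.
\end{defi}

We shall look for motions with $\beta_W$ close to $tE$. The next lemma permits
passage to the limit.

\begin{lem}\label{limit}
Let $f_k:(X,I_k)\to(X',I'_k)$ be smooth pseudoholomorphic maps. Suppose that
$f_k\to f$, $I_k\to I$ and $I'_k\to I'$ locally uniformly. Then
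$f\in W^{1,p}_{\rm loc}$ for all $p<\infty$, and $df\circ I=I'\circ df$ almost
everywhere.
\end{lem}

\begin{proof}
Fix $p>1$, and use coordinates in which $I(x_0)$ and $I'(f(x_0))$ are standard.
Given $\eps>0$, we have $|\bar\partial f_k|\le\eps|df_k|$ on a fixed neighbourhood
of $x_0$ for all large $k$. For a cut-off $\chi$ supported there, the
Calder\'on--Zygmund inequality gives
\[ \|d(\chi f_k)\|_p\le C_p\|\bar\partial(\chi f_k)\|_p
   \le C_p\eps\|d(\chi f_k)\|_p+C, \]
with $C$ independent of $k$. Taking $C_p\eps<1$ bounds $\chi f_k$ in $W^{1,p}$.
Thus $df_k$ converges weakly to $df$ near $x_0$, and the equation passes to the
limit.
\end{proof}

\section{Vector fields from chains of rank-one moves}

The purpose of this section is to reduce our problems to pointwise ones. We start
with a form of the basic lemma of convex integration \cite[\S2.4]{G}. A proof is
included because the form $\xi$ is not assumed to be closed.

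\begin{lem}\label{basic}
Let $\mathcal E\to M$ be a Euclidean vector bundle with a connection, $\xi$ a
continuous real $1$-form, and $Q$ a compact convex subset of a Euclidean space. Let
$v(x,q)\in\mathcal E_x$ be continuous on $M\times Q$, with $0$ in the convex hull
of $v(x,Q)$ for each $x$. Given $\eps>0$, there are a continuous map $u:M\to Q$ and
a smooth section $W$ such that
\[ |W|<\eps,\qquad |\nabla W-v(x,u(x))\otimes\xi|<\eps. \]
\end{lem}

\begin{proof}
Fix $\eta>0$. For a continuous family of loops $\gamma:M\times\RR/\mathbb Z\to Q$,
put $\bar v_\gamma(x)=\int_0^1v(x,\gamma(x,s))\,ds$. A partition of unity gives
points $q_i$ and continuous weights $p_i\ge0$ with $\sum p_i=1$ and
$|\sum p_iv(x,q_i)|<\eta$. Take the step function with values $q_i$ on consecutive
intervals of lengths $p_i(x)$, and convolve it in $s$ with a narrow bump. This
gives an initial $\gamma$ with $|\bar v_\gamma|<2\eta$.

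Cover $M$ by finitely many open sets $O_k$, with multiplicity at most $2n+1$, so
small that $|d\psi_k-\xi|<\eta$ on $O_k$ for some $\psi_k\in C^\infty(M)$. Choose
cut-offs $\chi_k:M\to[0,1]$, supported in $O_k$, such that the sets $\{\chi_k=1\}$
cover $M$. Starting with $W=0$, we modify $(W,\gamma)$ once for each $k$.

Drop the index $k$. Approximate $\chi(x)(v(x,\gamma(x,s))-\bar v_\gamma(x))$
uniformly by a smooth $f(x,s)$, supported over $O_k$, with mean zero in $s$. For
large $\lambda$, add $\lambda^{-1}\int_0^{\lambda\psi(x)}f(x,s)\,ds$ to $W$. This
section is $O(1/\lambda)$, and its derivative is
$f(x,\lambda\psi)\otimes d\psi+O(1/\lambda)$. Put
$c=\gamma(x,\lambda\psi(x))$, and define
\[ \gamma'(x,s)=\begin{cases}
c,&0\le s\le\chi,\\
c+\phi(\chi)\Bigl(\gamma\bigl(x,\lambda\psi+\frac{s-\chi}{1-\chi}\bigr)-c\Bigr),
&\chi<s\le1.\end{cases} \]
Here $\phi:[0,1]\to[0,1]$ is continuous, vanishes at $1$, and equals $1$ outside a
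small neighbourhood of $1$. Then $\gamma'$ is continuous, and $\bar v_{\gamma'}$ is
as close as we wish to $(1-\chi)\bar v_\gamma+\chi v(x,c)$. Hence
$\nabla W-\bar v_\gamma\otimes\xi$ changes by an arbitrarily small amount, plus a
term supported in $O_k$ and bounded by $2\eta\sup|v|$.

The loop $\gamma'(x,\cdot)$ is constant if $\chi(x)=1$ or if $\gamma(x,\cdot)$ was
constant. After the last step, every loop is therefore a constant $u(x)$. The
total error is at most a fixed multiple of $\eta$.
\end{proof}

By a \emph{family} we mean a continuous map $A(x,u,t)\in\End_\RR(T_xM)$,
holomorphic in $t$, where $|t|\le\rho$ and $u$ ranges over a compact convex set.

\begin{defi}
A \emph{move} replaces a family $A$ by
\[ A'(x,u,q,t)=A(x,u,t)+v(x,u,q,t)\otimes\xi(x,u). \]
Here $q$ ranges over a new compact convex set, $\xi$ is a continuous real covector,
and $v\in T_xM$ is continuous, holomorphic in $t$, and zero at $t=0$. For each
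$(x,u)$, we require $0$ to lie in the uniformly closed convex hull of the functions
$v(x,u,q,\cdot)$. A \emph{chain} is a finite sequence of moves, and its last family
is its \emph{outcome}.
\end{defi}

In \S5 we use the same terms without the variable $t$ and the conditions that
concern it. A move need only be specified over a closed subset of $M$ on whose
boundary $v$ vanishes, since $v$ can be extended by zero and $\xi$ continuously.

\begin{prop}\label{realize}
Let $W$ be a motion of radius $\rho$, and let $A'$ be the outcome of a chain
starting at $A(W)$. Given $\eps>0$, there are a motion $W'$ of radius $\rho$ and a
continuous choice $u(x)$ of all the parameters such that
\[ |W'-W|<\eps,\qquad |A(W')-A'(x,u(x),t)|<\eps. \]
The same holds for small smooth vector fields and chains without $t$.
\end{prop}

\begin{proof}
Treat the moves in order, substituting the parameters already chosen as functions
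of $x$. Replace $v$ by a Fej\'er mean of its Taylor series in $t$, of high degree
$d$. This is a uniform approximation, and it preserves the convex hull condition
because it is linear and continuous. Now apply Lemma \ref{basic} to
$\mathcal E=TM^{\oplus d}$, and add the resulting polynomial to $W$. The total
change in $\nabla W$ is close to the sum of the terms $v\otimes\xi$, and the change
in $R(W)$ is small. The claim follows from (\ref{AW}).
\end{proof}

We need to know how a move affects $\beta$. In a complex frame $f_1,\dots,f_n$,
continuous in $(x,u)$, write $\beta X=b\bar X$ for a matrix $b$. Given a row vector
$\kappa$ and a column vector $w$, take $\xi(X)=\kappa X+\bar\kappa\bar X$ and $v=Lw$.
If $1+\kappa w\ne0$, then
\begin{equation}\label{move}
L'=L(\Id+w\kappa),\qquad b'=(\Id+w\kappa)^{-1}(b+w\bar\kappa).
\end{equation}
The convex hull condition can be checked on $w$.

Suppose in particular that $b$ is diagonal, with $j$th entry $z$. Let $f^j$ be the
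dual frame and $\zeta=e^{i\alpha}$, with $\alpha(x,u)$ real and continuous. The
choice
\[ \kappa=e^{-i\alpha/2}f^j,\qquad
   w=\Bigl(\frac{\zeta-z}{\zeta-z_q}-1\Bigr)e^{i\alpha/2}f_j \]
replaces $z$ by $z_q$ and changes no other entry. We may therefore replace $z$ by
any continuous family $z_q$, provided that these functions are holomorphic in $t$,
vanish at $t=0$, have modulus less than $1$, and
\begin{equation}\label{hull}
\frac1{\zeta-z}\ \in\ \overline{\operatorname{conv}}\,
\Bigl\{\frac1{\zeta-z_q}\Bigr\}_q .
\end{equation}
We call this a \emph{scalar move} with direction $\zeta$.

\section{Twistor spaces from almost complex product structures}

We now construct motions with $\beta_W$ close to $rtE$, and let $r$ increase to
$1$. The reason for keeping $r<1$ is that the approximation can then be made on a
disc of radius greater than $1$. This extra room is used to correct the error at
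the next stage.

Fix closed coordinate balls $U_1,\dots,U_m$ and cut-offs
$\chi_i,\chi_i':M\to[0,1]$, supported in the interior of $U_i$. We require that
$\chi'_i=1$ on the support of $\chi_i$, and that the sets $M_i=\{\chi_i=1\}$ cover
$M$. The first lemma gives approximate solutions.

\begin{lem}\label{start}
For each conjugation $E_*$ there is a constant $K$ with the following property.
If $0<r<1$, $r\rho<1$ and $\eta>0$, there are a conjugation $E$ homotopic to $E_*$
and a motion $W$ of radius $\rho$ such that
\[ |E|\le K,\qquad |W|<\eta,\qquad |\beta_W-rtE|<\eta. \]
\end{lem}

\begin{proof}
Put $c_0=0$ and $c_i=\max(c_{i-1},r\chi_i)$. Starting from $A=\Id$ and $E^0=E_*$, we
construct families with $\beta=c_itE^i(x,u)$, where the $E^i$ are conjugations.

The product of $U_i$ with the parameter set is contractible. Over it, choose a
frame of the $+1$ eigenbundle of $E^{i-1}$, so that $b=c_{i-1}t\Id$. In each entry,
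make the scalar move with direction $1$ and
\[ z_q=e^{\sqrt{-1}\,\chi'_iq}\,c_it,\qquad q\in[-\pi,\pi]. \]
Where $c_i=c_{i-1}$, condition (\ref{hull}) holds because $z_0=z$. Elsewhere
$\chi_i'=1$, and it follows by integrating $1/(1-z_q)$ against the Poisson kernel
of the point $c_{i-1}/c_i$. The outcome is $c_itE^i$, where $E^i$ has as its matrix
the diagonal matrix of the $n$ phases.

The compact family $E^m(x,u)$ does not depend on $r$, $\rho$ or $\eta$; let $K$
bound it. Apply Proposition \ref{realize}, and put $E=E^m(x,u(x))$. Contracting $u$
to $0$ gives the homotopy to $E_*$.
\end{proof}

This construction moves $E$ by a large amount, so it cannot simply be repeated.
To improve a given approximation, we first make its error diagonal in a real
frame.

\begin{lem}\label{diag}
Let $r\rho<1$, let $c:U_i\to[0,r]$ be continuous, and let $b$ be the matrix of
$\beta_W$ in a frame over $U_i$, where $W$ is a motion of radius $\rho$. Suppose that
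$\Delta(x)=\sup_{|t|\le\rho}|b-ct\Id|$ is sufficiently small. Then there is a chain,
trivial where $\chi_i'=0$, whose outcome has a matrix $b'$ in a new frame such that
\begin{enumerate}
\item[(i)] $b'=ct\Id+O(\Delta(x))$,
\item[(ii)] $b'$ is diagonal where $\chi'_i=1$.
\end{enumerate}
The change of frame is continuous in the parameters and lies in a compact subset of
$GL(n,\RR)$ depending only on $n$. The other constants depend only on $n$ and $r\rho$.
\end{lem}

\begin{proof}
We make $n$ moves. Before the $j$th one, suppose that $f_1,\dots,f_{j-1}$ are
eigenvectors of $b$ where $\chi_i'=1$. Put $\kappa=f^j$, $y_j=f_j$, and
$y_l=f_j+f_l$ for $l\ne j$. The $y_l$ form a basis, and the new parameter is a
point $y$ of the simplex that they span. Thus $\kappa y=1$. Write
\[ (\Id-b)^{-1}\sum_ly_l=\sum_l\gamma_ly_l, \]
let $\gamma(y)$ be the affine function with $\gamma(y_l)=\gamma_l$, and set
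\[ w(y)=\chi_i'\bigl(\gamma(y)(\Id-b)y-y\bigr). \]
Then $\sum w(y_l)=0$, which is the convex hull condition. Also $w=0$ whenever $b$
is scalar. Hence $w$ vanishes at $t=0$, and $w=O(\Delta)$. This gives (i).

Since $\kappa$ is real, (\ref{move}) reads $\Id-b'=(\Id+w\kappa)^{-1}(\Id-b)$.
Where $\chi_i'=1$, we have $(\Id+w\kappa)y=\gamma(y)(\Id-b)y$, so $y$ is an
eigenvector of $b'$. So are $f_1,\dots,f_{j-1}$, as $\kappa$ annihilates them.
Replace $f_j$ by $y$ and continue.
\end{proof}

The next lemma is the heart of the argument. It shows that a Loewner flow of size
$a^2$ can be followed to any accuracy by scalar moves, at the cost of a rotation
through an angle at most $6a$. This bound does not depend on the accuracy.

\begin{lem}\label{scalar}
Let all data below depend continuously on a point of a compact space. Let
$\chi\in[0,1]$, and let $a\in(0,1]$ be a constant. Let $P_s(z)$ be continuous for
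$s\in[0,1]$ and $|z|\le1$, holomorphic in $z$, with
\[ \re P_s\ge0,\qquad |P_s|\le a^2. \]
Let $h_s(t)$ be continuous for $s\in[0,1]$ and $|t|\le\rho$, holomorphic in $t$,
with
\begin{equation}\label{loewner}
h_s(0)=0,\qquad |h_s|<1,\qquad \partial_sh_s=\chi^2h_sP_s(h_s).
\end{equation}
Given $\eta>0$, there is a sequence of scalar moves starting at $h_0$, trivial where
$\chi=0$, whose outcome has the form $e^{i\theta}h$. Here $\theta$ is real,
continuous and independent of $t$, and
\[ |\theta|\le6a\chi,\qquad |h-h_1|<\eta. \]
\end{lem}

\begin{proof}
Choose $\varrho$ with $\sup|h_s|<\varrho<1$, and put
$H_\omega(z)=(\omega+z)/(\omega-z)$. By the Herglotz formula,
\[ P^N_s=i\im P_s(0)+\frac1N\sum_{\omega^N=1}\re P_s(\omega)\,H_\omega \]
converges to $P_s$ as $N\to\infty$, uniformly for $|z|\le\varrho$ and in all
parameters. Divide $[0,1]$ into $S$ equal intervals. For each left endpoint $s$ in
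turn, and each $\omega$ with $\omega^N=1$, we make a pair of moves.

Put $\delta=a\chi$. The current function is kept in the form
\[ e^{i(\delta\nu+d)}h,\qquad \nu\in[-2,2],\quad d\in\RR, \]
starting from $\nu=d=0$ and $h=h_0$. Before each pair of moves, set
\[ \lambda_+=\min(1,\max(0,1-\nu)),\qquad\lambda_-=1-\lambda_+. \]
Then do the following, first for $\sigma=+1$ and then for $\sigma=-1$. Put
\[ \zeta=\omega e^{i\sigma\delta},\qquad
   p=\frac{\lambda_\sigma\re P_s(\omega)}{NS}\cdot\frac{\chi^2}{1-\cos\delta}. \]
The last quotient extends continuously to $\chi=0$. As
$1-\cos\delta\ge\delta^2/3$, we have $0\le p\le3\lambda_\sigma/NS$. For $S$ large
and $|h|\le\varrho$, the implicit function theorem gives a unique $h'$ near $h$ with
\begin{equation}\label{two}
\frac1{\zeta-h}=\frac{1-p}{\zeta-h'}+\frac p{\zeta-e^{i\sigma\delta}h'}.
\end{equation}
It is holomorphic in $h$, and it equals $h$ if $h=0$ or $\delta=0$. Differentiating
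in $p$, we find
\begin{equation}\label{expand}
\begin{split}
h'&=h+ph\,(e^{-i\sigma\delta}-1)\frac{\zeta-h}{\omega-h}+O(p^2)\\
  &=h+ph\bigl((1-\cos\delta)H_\omega(h)-i\sigma\sin\delta\bigr)+O(p^2).
\end{split}
\end{equation}
For $q\in[0,1]$, let $\nu_q$ be the point of $[-2,2]$ nearest to $\nu+\sigma q$.
The move has direction $e^{i(\delta\nu+d)}\zeta$ and
\[ z_q=e^{i(\delta\nu_q+d)}h'. \]

To verify (\ref{hull}), it suffices by (\ref{two}) to show that $\nu_1=\nu+\sigma$
whenever $p>0$. For the first move, $\lambda_+>0$ implies $\nu<1$. For the second,
$\lambda_->0$ implies that $\nu$ was positive before the first move, which did not
decrease it. In both cases $\nu+\sigma\in[-2,2]$, as required.

We record $z_q$ by replacing $(\nu,d,h)$ with
\[ (\nu_q,\ d-\sigma p\sin\delta,\ e^{i\sigma p\sin\delta}h'). \]
By (\ref{expand}), the pair of moves adds
$(NS)^{-1}\chi^2\re P_s(\omega)\,hH_\omega(h)+O(S^{-2})$ to $h$, whatever the
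parameters are. After treating all $\omega$, put $\phi=\chi^2\im P_s(0)/S$ and
replace $(d,h)$ with $(d-\phi,e^{i\phi}h)$. This does not change the current
function. The effect of one time interval on $h$ is thus
\[ h\longmapsto h+S^{-1}\chi^2hP^N_s(h)+O(S^{-2}). \]
This is Euler's scheme for (\ref{loewner}), with $P^N$ in place of $P$. Choose $N$
large and then $S$ large. By the discrete Gronwall inequality, $|h|$ stays below
$\varrho$ and the final $h$ is within $\eta$ of $h_1$.

Finally, the sum of all the $p$ is at most $3$, and the sum of all the $|\phi|$ is at
most $\delta^2\le\delta$. Hence $|\delta\nu+d|\le2\delta+3\delta+\delta$.
\end{proof}

We combine the last two lemmas into one inductive step. For a motion $W$ of radius
$\rho$, a conjugation $E$ and a continuous function $c$, define the \emph{error} of
$(W,E,c)$ to be
\[ \Delta(x)=\sup_{|t|\le\rho}|\beta_W-ctE|. \]

\begin{prop}\label{stage}
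Fix $K$, and let $\frac34\le r<r'<1$, $r\rho<1<r'\rho$ and $r'\rho'<1$. There are
constants $C\ge1$, depending only on these data and $n$, and $B$, depending only on
$K$ and $n$, with the following property.

Let $(W,E,c)$ have radius $\rho$, with $|E|\le K+1$, $\frac34\le c_-\le c\le r$ for a
constant $c_-$, and $\Delta\le1/C$. For each $i$ and each $\eta>0$, there is a triple
$(W',E',c')$ of radius $\rho'$ such that
\begin{enumerate}
\item[(i)] $c\le c'\le r'$, and $c'=r'$ on $M_i$,
\item[(ii)] $|W'-W|<\eta$,
\item[(iii)] $E'$ is homotopic to $E$, and $|E'-E|\le B\sqrt{1-c_-}$,
\item[(iv)] its error satisfies $\Delta'\le C\Delta+\eta$ pointwise, and
$\Delta'\le\eta$ on $M_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an orthonormal frame of $T_+$ over $U_i$ and apply Lemma \ref{diag}. The new
frame also lies in $T_+$. Both frames and their complex duals are bounded in terms
of $K$ and $n$. Write $\chi=\chi_i$, and work over its support. There each diagonal
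entry has the form $\lambda(t)=ct+O(\Delta)$ for $|t|\le\rho$, with $\lambda(0)=0$.

Put $G(z)=\lambda(z/r')$ and $\mu=c/r'\in[c_-,r/r']$. Since $r'\rho>1$, the Cauchy
estimates give
\[ G(z)/z=\mu+O(\Delta),\qquad G'(z)=\mu+O(\Delta)\qquad(|z|\le1). \]
For $s\in[0,1]$, set
\[ G_s(z)=z+s\chi^2(G(z)-z),\qquad \mu_s=1-s\chi^2(1-\mu)\in[\mu,1]. \]
Then $G_s(z)=\mu_sz+O(\Delta)$, while $|\lambda(t)|\le\mu r'\rho'+O(\Delta)$ for
$|t|\le\rho'$. If $C$ is large, Rouch\'e's theorem shows that
$G_s(h)=\lambda(t)$ has exactly one solution $h_s(t)\in\DD$, counted with
multiplicity. It satisfies
\[ h_0=\lambda,\qquad h_1=ct/\mu_1+O(\Delta),\qquad
   h_1=r't\ \text{ where }\chi=1. \]
Differentiation gives (\ref{loewner}), with
\[ P_s(z)=\frac{1-G(z)/z}{G_s'(z)}=\frac{1-\mu}{\mu_s}+O(\Delta). \]
The leading term lies between $1-r/r'$ and $\frac43(1-c_-)$. For $C$ large we
therefore have $\re P_s\ge0$ and $|P_s|\le a^2$, where $a=2\sqrt{1-c_-}\le1$.

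Restrict to $|t|\le\rho'$, and apply Lemma \ref{scalar} to each diagonal entry. Let
$\theta_1,\dots,\theta_n$ be the resulting angles. Put $c'=c/\mu_1$, and let $E'$ have
the matrix $\operatorname{diag}(e^{i\theta_j})$ in the new frame. Where $\chi=0$, these
agree with $c$ and $E$, and we extend them accordingly. The outcome has
$\beta=c'tE'+O(\Delta)$ up to an arbitrarily small term, and the term $O(\Delta)$ is
absent over $M_i$.

Now apply Proposition \ref{realize} and substitute the parameters $u(x)$ in $E'$.
This gives (i), (ii) and (iv). The bound in (iii) follows from $|\theta_j|\le6a$,
and the homotopy is obtained by contracting the $\theta_j$ to $0$.
\end{proof}

\begin{thm}\label{main}
Every conjugation $E_*$ on a compact complex manifold $(M,J)$ is homotopic to a
twistorial conjugation $E$. More precisely, given $\eps>0$, one can choose $E$ and
homeomorphisms $\Phi_t$ of $M$, for $t\in\DD$, such that
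\begin{enumerate}
\item[(i)] $\Phi_0$ is the identity, each $\Phi_t$ is $\eps$-close to it, and
$\Phi_t(x)$ is holomorphic in $t$,
\item[(ii)] $\Psi(x,t)=(\Phi_t(x),t)$ is a homeomorphism of $M\times\DD$ which,
together with its inverse, belongs to $W^{1,p}_{\rm loc}$ for all $p<\infty$, and
which takes $\JJ$ to the product structure $J\oplus i$,
\item[(iii)] as a $(0,1)$-form with values in $TM$, $E$ is the distributional
$\bar\partial$ of a continuous vector field.
\end{enumerate}
\end{thm}

\begin{proof}
Take $K$ from Lemma \ref{start} and $B$ from Proposition \ref{stage}. Choose
$\eps_0\in(0,\frac14]$ with $2^{m+1}B\sqrt{\eps_0}\le1$. For $k\ge0$, fix
\[ r_k=1-4^{-k}\eps_0,\qquad 1/r_{k+1}<\rho_k<1/r_k. \]
Note that $\rho_k>1$. Let $C_k$ be the constant of Proposition \ref{stage} for
$(r_k,r_{k+1},\rho_k,\rho_{k+1})$. We have
$(\Id+ctE)^{-1}=(\Id-ctE)/(1-c^2|t|^2)$. So we may enlarge $C_k$ to ensure that an
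error at most $1/C_k$ makes $\Id+\beta_W$ invertible for $|t|\le1$. All these
constants are fixed before the construction begins. Positive numbers $\eta_k$ will
be chosen successively, subject to
\begin{equation}\label{eta}
\eta_k\le\frac{2^{-k}}{m\,C_kC_{k+1}\cdots C_{k+m}}.
\end{equation}

Lemma \ref{start} gives a triple $(W_0,E_0,c_0)$ of radius $\rho_0$, with $c_0=r_0$,
$|W_0|<\eta_0$ and $\Delta_0\le\eta_0$. We pass from the $k$th triple to the next by
Proposition \ref{stage}, with $i\equiv k+1\pmod m$ and $\eta=\eta_{k+1}$.

Let us check inductively that its hypotheses persist. In any $m$ consecutive
steps, each point lies at least once in the set $M_i$ being used. Hence
$c_k\ge r_{\max(0,k-m)}$, and
\[ |E_{k+1}-E_k|\le2^{m-k}B\sqrt{\eps_0}. \]
These bounds have sum at most $1$, so $|E_k|\le K+1$. For the same reason, part (iv)
of the proposition and (\ref{eta}) give
\[ \Delta_k\le\sum_{j=\max(0,k-m+1)}^k\eta_j\,C_j\cdots C_{k-1}
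   \le\frac{\min(1,2^{m-k})}{C_k}. \]
Thus the induction continues. The $E_k$ converge uniformly to a conjugation $E$. It
is homotopic to $E_*$, because sufficiently close conjugations are homotopic.
Since $c_k\to1$ and $\Delta_k\to0$,
\begin{equation}\label{conv}
\beta_{W_k}\longrightarrow tE\quad\text{uniformly on }M\times\overline\DD.
\end{equation}

Each map $\Psi_k(x,t)=(\exp_xW_k(x,t),t)$ is a diffeomorphism of
$M\times\overline\DD$. As $\Psi_k^{-1}$ is uniformly continuous, we can take
$\eta_{k+1}$ so small that $\Psi_{k+1}^{\pm1}$ is within $2^{-k}$ of $\Psi_k^{\pm1}$.
We also take $\sum\eta_k$ small. Then $W_k$ converges uniformly, and $\Psi_k^{\pm1}$
converge to mutually inverse homeomorphisms $\Psi^{\pm1}$ for which (i) holds.

Because $\exp_xW_k(x,t)$ is holomorphic in $t$, formula (\ref{pull}) gives
\[ \Psi_k^*(J\oplus i)=(\Id+\beta_{W_k})^{-1}J(\Id+\beta_{W_k})\oplus i. \]
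By (\ref{conv}), this tends to $\JJ$ locally uniformly on $M\times\DD$. Lemma
\ref{limit}, applied to $\Psi_k$ and to $\Psi_k^{-1}$, proves (ii).

The coefficient of $t$ in $\beta_{W_k}$ is $\bar\partial W_k^{(1)}$. By the Cauchy
estimates, $W_k^{(1)}$ converges uniformly and $\bar\partial W_k^{(1)}\to E$
uniformly. This proves (iii).
\end{proof}

\begin{cor}\label{iff}
A compact complex manifold has a twistorial conjugation if and only if its tangent
bundle is isomorphic, as a topological complex vector bundle, to the
complexification of a real bundle.
\end{cor}

\begin{rem}
Each $J_t$ above is a uniform limit of smooth integrable structures, and it is
carried to $J$ by $\Phi_t$. It satisfies
$JJ_t+J_tJ=-2\frac{1+|t|^2}{1-|t|^2}\Id$. In the smooth category, a single pair of
complex structures with this relation and $t\ne0$ is used in \cite[\S2]{DGMY} to
characterize complex product surfaces.
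\end{rem}

\section{Complex product structures from pairs of foliations}

We turn to foliated conjugations. The splitting of $TM$ will now stay fixed while
$J$ is pulled back by a diffeomorphism. There is no variable $t$ in this section.

Let $TM=V_+\oplus V_-$ be a continuous splitting into real bundles of rank $n$. Call
$A\in\End_\RR(T_xM)$ \emph{good} if it is invertible and $AV_+\cap JAV_+=0$. This is
an open condition that does not involve $V_-$. For such an $A$, the restriction
to $V_+$ extends to a complex isomorphism $A_+:V_+\otimes\CC\to T_xM$, and
\[ A|_{V_-}=A_+\circ\tau,\qquad \tau=X+iY, \]
with $X,Y:V_-\to V_+$ real and $Y$ invertible. Conversely, any such $A_+$ and $\tau$
define a good $A$. Observe that $X=0$ if and only if $AV_-=JAV_+$.

\begin{lem}\label{kill}
From every good family there starts a chain whose outcome is good and has $X=0$.
This outcome is a continuous function $\Gamma(A,q)$ of the initial value $A$ and the
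new parameters $q$. It satisfies $\Gamma(A,q)=A$ whenever $X(A)=0$.
\end{lem}

\begin{proof}
We first describe one move. Let $k\in V_-^*$ be non-zero, put $\ell=kY^{-1}$, and let
$f\in V_+$ satisfy $\ell(f)=1$. For $\sigma\in\RR$ and $z=s+iy$ with $y>0$, take
\[ \xi|_{V_+}=\ell,\qquad \xi|_{V_-}=\ell X+\sigma k,\qquad
   v=(g-1)A_+f,\qquad g=\frac{\sigma-i}{\sigma-z}. \]
Then $A'_+=A_+(\Id+(g-1)f\otimes\ell)$ is invertible. Since
$\xi|_{V_-}-\ell\tau=(\sigma-i)k$, we obtain
\[ \tau'=\tau+(1-g^{-1})(\sigma-i)f\otimes k=\tau+(z-i)f\otimes k. \]
Thus $X'=X+sf\otimes k$ and $Y'=(\Id+(y-1)f\otimes\ell)Y$. In particular $A'$ is good,
and $kY'^{-1}=\ell/y$.

Given $s\ge0$, put $\sigma=s+1$, and define $y_0\ge1$ by $y_0+y_0^{-1}=\sigma^2+1$.
Let $y=y_0^q$ with $q\in[-1,1]$. At $q=\pm1$ we have
\[ \frac1{\sigma-z}=\frac{y_0^{\mp1}+i}{\sigma^2+1},\qquad\text{whereas}\qquad
   \frac1{\sigma-i}=\frac{\sigma+i}{\sigma^2+1}. \]
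As $y_0^{-1}\le\sigma\le y_0$, the convex hull condition holds. For $s\le0$, the same
argument works with $\sigma=s-1$. In both cases $v=0$ when $s=0$. Treating the
positive and negative parts of $s$ in turn, we can therefore add $sf\otimes k$ to $X$
for any continuous $s$. Between successive moves with the same $k$, we multiply $f$
by $y$ and divide its coefficient by $y$, so as to retain $\ell(f)=1$.

Next, we can add $w\otimes k$ to $X$ for any continuous $w\in V_+$ supported in the
interior of a ball. Let $b_1,\dots,b_n$ be a frame of $V_+$ over the ball. Let $f_0$
be the shortest vector with $\ell(f_0)=1$, and put $f_j=f_0+b_j-\ell(b_j)f_0$. Then
$\ell(f_j)=1$ for all $j$, and $w=\sum w^jb_j$ can be written as
\[ w=\sum_{j\ge1}w^jf_j+\Bigl(\ell(w)-\sum_{j\ge1}w^j\Bigr)f_0. \]
We add these terms one at a time.

Finally, a partition of unity and local frames of $V_-$ express $-X$ as a finite sum
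of terms $w\otimes k$, with each $k$ fixed and each $w$ linear in $X$. Adding them
in turn gives the chain. All the formulae are continuous in $A$, and all the moves
are trivial when $X=0$.
\end{proof}

\begin{thm}\label{foliated}
Let $\Pi$ be a continuous almost product structure on a compact complex manifold,
homotopic through almost product structures to a conjugation. Then there is a $C^1$
diffeomorphism $\Phi$, uniformly as close to the identity as we wish, such that
$E=\Phi_*\Pi$ anticommutes with $J$. If $\Pi$ is smooth and integrable, then $E$ is a
foliated conjugation.
\end{thm}

\begin{proof}
The family $A=\Id$ is good for the splitting of a conjugation. We first extend it to
a chain whose outcome is good for $\Pi$.

Suppose that $A$ is good for $V_+\oplus V_-$ and has $X=0$. Let $S:V_+\to V_-$ have rank
at most $1$. Then
\[ A(w+Sw)=A_+(\Id+iYS)w,\qquad
   \det(\Id+iYS)=1+i\operatorname{tr}(YS)\ne0. \]
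So $A$ remains good when $V_+$ is replaced by the graph of $S$.

Subdivide the given homotopy so that each $+1$ eigenbundle is a graph with respect to
the preceding splitting. By a partition of unity, the map defining this graph is a
finite sum of continuous maps of rank at most $1$. We can thus reach the $+1$
eigenbundle of $\Pi$ by finitely many replacements of the kind just described. Apply
Lemma \ref{kill} before each of them, and once more at the end. The values of the
outcome form a compact set $\mathcal K_0$ of maps that are good for $\Pi$ and have
$X=0$.

From now on use the splitting of $\Pi$. Choose $d>0$ so that the closed fibrewise
$d$-neighbourhood $\mathcal K$ of $\mathcal K_0$ consists of good maps. By
compactness, there are positive numbers $\eta_k\to0$ such that
\[ A\in\mathcal K,\quad |X(A)|\le\eta_k\quad\Longrightarrow\quad
   |\Gamma(A,q)-A|\le2^{-k-3}d. \]
Proposition \ref{realize} gives a small vector field $W_0$ such that $A(W_0)$ is within
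$d/2$ of $\mathcal K_0$ and has $|X|\le\eta_0$. Applying it repeatedly to the chain of
Lemma \ref{kill}, we obtain fields $W_k$ with
\[ A(W_k)\in\mathcal K,\qquad |X(A(W_k))|\le\eta_k,\qquad
   |A(W_{k+1})-A(W_k)|\le2^{-k-2}d. \]
We can also make $\sum|W_{k+1}-W_k|$ as small as we wish. By (\ref{AW}), the $W_k$
converge in $C^1$ to a field $W$, and $A(W)$ is good with $X=0$. Hence $\Phi=\Phi_W$ is
a $C^1$ diffeomorphism and $d\Phi(V_-)=J\,d\Phi(V_+)$.
\end{proof}

\section{Structures on complex surfaces and Lie groups}

It remains to see where the hypotheses hold. For Theorem \ref{main} this is a
question about vector bundles alone.

\subsection{Complex surfaces}

Complex bundles of rank $2$ over a compact complex surface are classified
topologically by $c_1$ and $c_2$. For the facts about surfaces used below, see
\cite[Chapter VIII]{BHPV}.

\begin{exam}
Let $M$ be a K3 surface. Its intersection lattice contains a hyperbolic plane, so
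there is a smooth complex line bundle $N$ with $c_1(N)^2=-24$. If $V$ is the underlying
real bundle, then $V\otimes\CC=N\oplus\bar N$ has $c_1=0$ and $c_2=24$. It is therefore
isomorphic to $TM$, and \emph{every K3 surface has a twistorial conjugation}. Taking
products gives simply connected examples with non-zero Euler characteristic in every
real dimension $4k$.
\end{exam}

\begin{exam}
Let $M$ be an Enriques surface, and $\iota$ the involution of its K3 cover. The K3
lattice contains two orthogonal hyperbolic planes that are exchanged by $\iota$. Take a
smooth line bundle $L$ with $c_1(L)$ in the first plane and $c_1(L)^2=-12$. Then
$N=L\otimes\iota^*\bar L$ has $c_1(N)^2=-24$.

Exchanging the factors lifts $\iota$ to an antilinear involution of $N$. Hence $N$
descends to a real plane bundle $V$ over $M$, whose orientation cover is the K3
surface. So $c_1(V\otimes\CC)$ is the torsion class $c_1(M)$, and
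$c_2(V\otimes\CC)=12=c_2(M)$. Thus every Enriques surface has a twistorial conjugation.
\end{exam}

\subsection{Lie groups and their quotients}

Recall that a paracomplex structure on a Lie algebra is a decomposition into two
complementary subalgebras of equal dimension. In the next statement, it need bear no
relation to $J$.

\begin{cor}\label{lie}
Let $\ggo$ be a Lie algebra with a complex structure $J$, and let
$M=\Lambda\backslash G$ be a compact quotient of a corresponding connected Lie group
by a discrete subgroup. Then $(M,J)$ has a twistorial conjugation. If $\ggo$ has a
paracomplex structure, then $(M,J)$ also has a foliated conjugation.
\end{cor}

\begin{proof}
A complex basis of $(\ggo,J)$ defines an invariant conjugation, so Theorem \ref{main}
applies. The splittings of a vector space into two summands of given dimensions form
a connected set. Hence an invariant paracomplex structure is homotopic to this
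conjugation, and Theorem \ref{foliated} applies.
\end{proof}

\begin{exam}
An Inoue surface of type $S^0$ is a quotient as in the corollary, with
$\ggo=\RR\ltimes(\RR\oplus\CC)$, where the first factor preserves the two summands
\cite{H}. The subalgebras $\RR\ltimes\RR$ and $\CC$ are complementary. These surfaces
therefore have both twistorial and foliated conjugations. In particular, they carry two
complementary $C^1$ foliations exchanged by $J$. It is conjectured in \cite{DGMY} that
they have no smooth complex product structure with a compatible neutral metric.
\end{exam}

\begin{exam}
Every compact connected Lie group of even dimension has a left-invariant complex
structure \cite{S}, and so has a twistorial conjugation. A group of the form $H\times H$
also has a foliated one. The simplest simply connected case is $S^3\times S^3$. Here no
invariant complex product structure exists: every $3$-dimensional subalgebra of
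$\sog(3)\oplus\sog(3)$ is semisimple, whereas the two subalgebras of a complex product
structure never are \cite[\S4]{AS}.
\end{exam}

\begin{rem}
Our proofs give no H\"older exponent for $E$. As with isometric embeddings, one may
ask at what regularity the flexibility ends. We know of no compact smooth complex
product manifold that is simply connected or has non-zero Euler characteristic.
\end{rem}

\end{document}
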